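# The edit distance function is uncomputable, but has a simple asymptotic formula for almost every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin proved that the edit distance function of the class of induced-$H$-free graphs equals $\min\{p/(\chi(H)-1),\,(1-p)/(\chi(\overline H)-1)\}$ when $H$ is a split graph. We show that it is undecidable whether a given graph $H$ satisfies this formula. Consequently no algorithm computes exactly the edit distance function, or its maximum, even for a single forbidden graph. In contrast, we show that the formula holds asymptotically when $H$ is a random graph of any fixed density. This proves a conjecture of Martin. We also show that the Turán density problem for multigraphs of large bounded multiplicity is undecidable.

## 1. Introduction

Let $H$ be a graph that is neither complete nor empty. For an $n$-vertex graph $G$, let $\operatorname{dist}_H(G)$ be the least number of edge additions and deletions that leave no induced copy of $H$, divided by $\binom n2$. The *edit distance function* and its maximum are
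$$
\operatorname{ed}_H(p)=\lim_{n\to\infty}\max\Big\{\operatorname{dist}_H(G): |V(G)|=n,\ |E(G)|=\big\lfloor p\tbinom n2\big\rfloor\Big\},\qquad d^*(H)=\max_{0\le p\le1}\operatorname{ed}_H(p).
$$
Computing these quantities has been the central problem of the subject since the work of Axenovich, Kézdy and Martin [3], Alon and Stav [1, 2], and Balogh and Martin [4].

Write $\chi=\chi(H)$ and $\bar\chi=\chi(\overline H)$. Editing $G$ so that it splits into $\chi-1$ independent sets, or into $\bar\chi-1$ cliques, shows that
$$
\operatorname{ed}_H(p)\le T_H(p):=\min\Big\{\frac p{\chi-1},\frac{1-p}{\bar\chi-1}\Big\},\qquad d^*(H)\le\frac1{\chi+\bar\chi-2}. \tag{1}
$$
Martin [11] proved that equality holds for all split graphs.

### Previous results

**Computation.** The value $\operatorname{ed}_H(1/2)$ is given by a colouring parameter of $H$, and so is computable [2, 3]. For general $p$, Balogh and Martin [4] expressed $\operatorname{ed}_H(p)$ as an infimum over finite objects called coloured regularity graphs (CRGs). They raised the problem of bounding, in terms of $H$, the order of the CRGs that must be considered.

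Marchant and Thomason [10] proved that the infimum is attained. In particular, $\operatorname{ed}_H(p)$ is rational for rational $p$. Martin and Riasanovsky [14] showed that finitely many CRGs suffice on $[1-1/\varphi,1/\varphi]$, where $\varphi$ is the golden ratio. Hereditary properties that need infinitely many CRGs as $p$ varies appear in [6, 8]. These results leave open whether there is an algorithm.

**Random forbidden graphs.** Martin [13] conjectured formula (2) below for $H\sim G(n,\theta)$ and every fixed $\theta\in(0,1)$. The case $\theta=1/2$ is due to Alon and Stav (see [14]). Martin and Riasanovsky [14] proved it for $\theta\in[1-1/\varphi,1/\varphi]\approx[0.382,0.618]$. For smaller $\theta$ they proved it when $p\ge1/3$, and for larger $\theta$ when $p\le2/3$.

### New results

We settle both problems. Fix a Turing machine $U$ whose halting problem is undecidable.

**Theorem 1.** There is a constant $\lambda_0$ such that the following holds for every integer $\lambda\ge\lambda_0$, with $p=1/(\lambda+2)$. From an input to $U$ one can compute a graph $H$ such that:

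- if $U$ does not halt, then $\operatorname{ed}_H=T_H$ on $[0,1]$, and $d^*(H)=1/(\chi+\bar\chi-2)$;
- if $U$ halts, then $\operatorname{ed}_H(p)<T_H(p)$, and $d^*(H)<1/(\chi+\bar\chi-2)$.

Thus, for this fixed $p$, no algorithm outputs the rational number $\operatorname{ed}_H(p)$ given $H$. Likewise, no algorithm decides whether $d^*(H)$ equals a given rational. These statements concern exact values, not approximation.

It also follows that **no computable function of $H$ bounds the order of the CRGs needed to determine $\operatorname{ed}_H(p)$ or $d^*(H)$**. Such a bound would turn both questions into first-order sentences over the reals, which are decidable by Tarski's theorem.

**Theorem 2 (Martin's conjecture).** Fix $\theta\in(0,1)$ and let $H\sim G(n,\theta)$. With probability tending to $1$, uniformly in $p\in[0,1]$,
$$
\operatorname{ed}_H(p)=(1+o(1))\,T_H(p)=(1+o(1))\frac{2\log n}{n}\min\Big\{\frac{p}{-\log(1-\theta)},\frac{1-p}{-\log\theta}\Big\}. \tag{2}
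$$

Theorem 1 rests on a result about the spectral radius $\rho(G)$ of the adjacency matrix $A_G$. All graphs are finite. A graph is *$\mathcal F$-free* if it has no subgraph, induced or not, isomorphic to a member of $\mathcal F$.

**Theorem 3.** For every integer $\lambda\ge\lambda_0$, one can compute from an input to $U$ a finite family $\mathcal F$ of graphs with the following properties. Every member has an edge, $K_3,K_{1,\lambda+2}\in\mathcal F$, and some $\mathcal F$-free graph has $\rho>\lambda$ if and only if $U$ halts.

Brown, Erdős and Simonovits [5] gave an algorithm for Turán densities of digraphs and of multigraphs of multiplicity at most $2$. Sidorenko [18] showed that parts of their theory fail for higher multiplicity. Theorem 3 rules out any algorithm for large multiplicity.

**Corollary 4.** Fix an integer $\lambda\ge\lambda_0$ and consider loopless multigraphs of multiplicity at most $\lambda+1$. It is undecidable whether a given finite forbidden family $\mathcal M$ has Turán density $\lim \operatorname{ex}(n,\mathcal M)/\binom n2$ equal to $\lambda$.

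Undecidability of hypergraph Turán densities was recently proved by Li, Liu and Liu, and for a single $3$-graph by Li and Liu; see [9]. As in [9], our construction balances a small gain against the loss caused by a defect in a computation. Here the objective is only quadratic, and the balance comes from the bounded effective resistance of three-dimensional grids. Eigenvalues were used to study CRGs in [14].

## 2. Coloured regularity graphs

A *CRG* $K$ is a complete graph whose vertices are white or black and whose edges are white, black or grey. We write $H\mapsto K$, and say that $H$ *embeds* in $K$, if there is a map $V(H)\to V(K)$ such that:

- each edge goes to a single black vertex, or to a black or grey edge;
- each non-edge goes to a single white vertex, or to a white or grey edge.

Let $M_K(p)$ be the symmetric matrix with entries $p$, $1-p$ and $0$ for white, black and grey respectively. Its diagonal records the vertex colours. Let $g_K(p)$ be the minimum of $x^TM_K(p)x$ over probability vectors $x$. We use three published facts.

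- **(F1)** [4] We have $\operatorname{ed}_H(p)=\inf\{g_K(p):H\not\mapsto K\}$. This function is continuous and concave.
- **(F2)** [10] If $0<p\le1/2$, every CRG has a sub-CRG with the same value of $g(p)$ that has no black edges, and whose white edges all join two black vertices.
- **(F3)** [12] If $K$ consists of $K_1$ and $K_2$ joined entirely by grey edges, then $1/g_K=1/g_{K_1}+1/g_{K_2}$.

## 3. Proof of Theorem 3

A halting computation will be encoded in a $\lambda$-regular graph shaped like a cube. Adding one leaf pushes its spectral radius above $\lambda$. If $U$ does not halt, every attempt to build such a cube leaves a vertex of degree less than $\lambda$, and this outweighs the leaf.

In this section $[0,n]=\{0,\dots,n\}$.

### 3.1 Pictures and labels

There are a finite alphabet $\Sigma$ and a set $\mathcal W$ of $3\times3$ arrays over $\Sigma\cup\{\#\}$, called *windows*, with the following property. From an input to $U$ one can compute a word $w_0\dots w_l$ over $\Sigma$ that has a *solution* if and only if $U$ halts. A solution is a map $P:[0,n]^2\to\Sigma$, for some $n\ge l$, such that:

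- $P(t,0)=w_t$ for $0\le t\le l$;
- after setting $P=\#$ outside the square, the window centred at each point of the square lies in $\mathcal W$.

This is the usual computation tableau. Take $U$ deterministic, with one tape infinite to the right. A symbol is a tape letter, possibly marked with the state of the head. The word is the initial configuration followed by a blank. The windows say that a blank in the bottom row is followed only by blanks, that each row arises from the row below by one step (halted configurations repeat), that the head never leaves the square, and that any head in the top row has halted.

A *label* is a tuple $(r,\mathrm{Lo},\mathrm{Hi},\delta,W)$ with $r\in(\mathbb Z/3)^3$, $\mathrm{Lo},\mathrm{Hi}\subseteq\{1,2,3\}$, $\delta\in\{0,1\}$ and $W\in\mathcal W$, subject to two conditions.

- The entries $\#$ of $W$ are exactly these: the left column if $1\in\mathrm{Lo}$, the right column if $1\in\mathrm{Hi}$, the bottom row if $2\in\mathrm{Lo}$, and the top row if $2\in\mathrm{Hi}$.
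- If $\mathrm{Lo}=\{1,2,3\}$, then $\delta=1$. If $\delta=1$, then $\mathrm{Hi}$ is $\emptyset$ or $\{1,2,3\}$.

Number the labels $1,\dots,L$. The number $L$ does not depend on the input. Assume from now on that $\lambda\ge2L+20$.

A solution assigns a label to each $a\in[0,n]^3$. Take $r=a\bmod3$, $\mathrm{Lo}=\{i:a_i=0\}$ and $\mathrm{Hi}=\{i:a_i=n\}$. Put $\delta=1$ exactly when $a_1=a_2=a_3$, and let $W$ be the window at $(a_1,a_2)$.

### 3.2 Legal graphs

We call a graph $G$ *legal* if it satisfies rules (R1)–(R6) below. A vertex of degree $\lambda+1$ in $G$ is *heavy*.

**(R1)** $G$ is triangle-free and has maximum degree at most $\lambda+1$. Each heavy vertex is adjacent to a leaf. Distinct heavy vertices are at distance more than $8$.

Given (R1), delete one leaf at each heavy vertex to obtain a graph $\Gamma$ of maximum degree at most $\lambda$. Up to isomorphism the choice of leaves does not matter. We continue to call the same vertices heavy. All remaining definitions and rules refer to $\Gamma$.

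A vertex is *deficient* if its degree is less than $\lambda$. A *cell with label* $\ell\in\{1,\dots,L\}$ is a set of $2(\lambda+\ell)$ vertices inducing a bipartite graph in which at most $12$ vertices have degree $\lambda-1$ and all others have degree $\lambda$.

Each side of a cell has at most $\lambda+2L+1<2(\lambda-1)$ vertices. So any two vertices on the same side have a common neighbour, and **every cell has diameter at most $3$**.

For cells $c,c'$, write $c\to_ic'$ if an edge joins them and $r(c')=r(c)+e_i$. A cell with $\mathrm{Lo}=\{1,2,3\}$ is an *origin*.

**(R2)** Distinct cells are disjoint. Each vertex is within distance $17$ of at most $35^3$ cells.

**(R3)** Each relation $\to_i$ is a partial injection, denoted $f_i$. We have $f_if_jc=f_jf_ic$ whenever both sides are defined.

**(R4)** Suppose $c'=f_ic$. Then $i\notin\mathrm{Hi}(c)$ and $i\notin\mathrm{Lo}(c')$. The sets $\mathrm{Lo}(c),\mathrm{Lo}(c')$ agree outside $i$, and so do $\mathrm{Hi}(c),\mathrm{Hi}(c')$. If $i\in\{1,2\}$, then $W(c)$ and $W(c')$, centred at $0$ and $e_i$, agree on their overlap. Also, if $\delta(c)=1$ and $f_1f_2f_3c$ is defined, then $\delta(f_1f_2f_3c)=1$.

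**(R5)** Suppose $o$ is an origin, $0\le t\le l$, and $c=f_1^to$ is defined. Then $W(c)$ has centre $w_t$. If $t<l$, then $1\notin\mathrm{Hi}(c)$.

Call a cell $c$ *incomplete* if $f_ic$ is undefined for some $i\notin\mathrm{Hi}(c)$.

**(R6)** Each incomplete cell is within distance $5$ of a deficient vertex. Each heavy vertex lies in an origin or is within distance $4$ of a deficient vertex.

Legality is decidable. Since cells have diameter at most $3$, each violation of a rule remains a violation in the subgraph induced by a suitable ball of radius $4l+40$. Let $\mathcal F$ consist of all connected illegal graphs on at most $(\lambda+2)^{4l+41}$ vertices.

This family is computable and contains $K_3$ and $K_{1,\lambda+2}$. Each member has an edge, since $K_1$ is legal. Every $\mathcal F$-free graph is legal. Conversely, a graph all of whose subgraphs are legal is $\mathcal F$-free.

### 3.3 If $U$ halts

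Take a solution and label $[0,n]^3$ as above. For each point $a$, with label $\ell$, take a $\lambda$-regular bipartite graph on a new vertex set $B_a$, with sides of size $\lambda+\ell$. Choose a matching of six edges in it, and reserve a different one for each grid neighbour of $a$.

For neighbouring points $a,a'$, let $uv$ and $u'v'$ be the corresponding reserved edges, with $u,u'$ on the first sides. Replace them by $uv'$ and $u'v$. The resulting graph $G_0$ is connected, bipartite and $\lambda$-regular, and each $B_a$ is a cell of it.

Attach a leaf to a vertex $z\in B_0$ to obtain $G^*$. Since $G_0$ is a proper subgraph of the connected graph $G^*$, we have $\rho(G^*)>\lambda$.

We claim that every subgraph $G$ of $G^*$ is legal. Only $z$ can be heavy. If it is, it retains the attached leaf, and we delete that leaf to form $\Gamma$. So (R1) holds.

Next we show that every cell $c$ of $\Gamma$ is one of the sets $B_a$. The cell does not contain the attached leaf. Each vertex of $B_a$ has at most one $G_0$-neighbour outside $B_a$. So if $c$ meets $B_a$, it contains at least $\lambda-2$ vertices on each side of $B_a$. As $4(\lambda-2)>2(\lambda+L)$, the cell lies in a single $B_a$.

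At most $12$ edges of $G_0$ leave $c$. A vertex of $B_a\setminus c$ would have at least $(\lambda-1)-(L+2)>12$ neighbours in $c$ in the graph $G_0$. Hence $c=B_a$, and its label is that of $a$.

Now $B_a\to_iB_{a'}$ implies $a'=a+e_i$, and (R2)–(R5) follow from the definition of the labels.

For (R6), note that a vertex of $G_0$ present in $\Gamma$ retains all its $G_0$-edges if neither it nor any of its $\Gamma$-neighbours is deficient. Suppose no deficient vertex is within distance $5$ of a cell $B_a$. By induction on distance, all vertices within $G_0$-distance $4$ of $B_a$ are present with all their $G_0$-edges. This includes $B_{a+e_i}$ whenever $a_i<n$, so $B_a$ is not incomplete. Similarly, if $z$ is heavy and no deficient vertex is within distance $4$ of it, then $B_0$ is a cell.

Thus $G^*$ is $\mathcal F$-free.

### 3.4 If $U$ does not halt

We need the classical fact that effective resistances in three-dimensional cubes are bounded.

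**Lemma 5.** There is an absolute constant $C_0$ such that, for all $n$, all $y:[0,n]^3\to\mathbb R$ and all $a,b\in[0,n]^3$,
$$
(y_a-y_b)^2\le C_0\mathcal D,\qquad\text{where }\mathcal D=\sum_{\text{grid edges }uv}(y_u-y_v)^2.
$$

*Proof.* Let $Q$ be a subcube with $m$ points per side. Join each ordered pair of its points by changing the three coordinates in order. These paths have length at most $3m$, and each edge lies on at most $m^4$ of them. By Cauchy–Schwarz, $\sum_{u,v\in Q}(y_u-y_v)^2\le3m^5\mathcal D$.

So if $Q'\subseteq Q$ is a subcube of side $\lceil m/2\rceil$, the means of $y$ on $Q$ and $Q'$ differ by at most $\sqrt{24\mathcal D/m}$. Pass from the whole cube to any given point by such halvings. The values $m^{-1/2}$ that occur have sum less than $4$. Hence every value of $y$ is within $4\sqrt{24\mathcal D}$ of the overall mean. ∎

Assume that there is no solution, and let $G$ be legal. A *box* at an origin $o$ is a map $\phi$ from $\prod_{i=1}^3[0,n_i]$ to the cells such that $\phi(0)=o$ and $\phi(a+e_i)=f_i\phi(a)$ throughout the domain. It is a *cube* if $n_1=n_2=n_3$.

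By (R4), whether $i$ belongs to $\mathrm{Lo}(\phi(a))$, or to $\mathrm{Hi}(\phi(a))$, depends only on $a_i$. The first holds exactly when $a_i=0$. The second can hold only when $a_i=n_i$.

It follows that $a_i$ is the number of times $f_i^{-1}$ can be applied to $\phi(a)$. So the cell $\phi(a)$ determines $a$, and then it determines $o$. Therefore **boxes are injective, and boxes at different origins are disjoint**. In particular, each origin has a largest cube.

**Lemma 6.** The largest cube at each origin contains a cell within distance $17$ of a deficient vertex.

*Proof.* Let its domain be $[0,n]^3$. By (R4), the corner $\phi(n,n,n)$ has $\delta=1$, so its set $\mathrm{Hi}$ is $\emptyset$ or $\{1,2,3\}$.

In the second case, $i\in\mathrm{Hi}(\phi(a))$ exactly when $a_i=n$. The centres of the windows of the cells $\phi(a_1,a_2,0)$ then form a solution, by (R4), (R5) and the definition of a label. This is impossible. So $\mathrm{Hi}=\emptyset$ at the corner, and hence throughout the cube.

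Suppose no incomplete cell can be reached from the cube by at most three applications of the maps $f_i$. We extend the box by one layer in directions $1,2,3$ in turn. In direction $i$, the cells of the top face have $i\notin\mathrm{Hi}$, so we may put $\phi(a+e_i)=f_i\phi(a)$ for $a$ on that face.

If $a$ and $a+e_j$ both lie on the face, then $j\notin\mathrm{Hi}(\phi(a))$, and so $j\notin\mathrm{Hi}(f_i\phi(a))$. Thus $f_jf_i\phi(a)$ is defined, and by (R3) it equals $f_i\phi(a+e_j)$. So each extension is a box. After three extensions we have a larger cube, a contradiction.

Hence an incomplete cell is reached in at most three steps. Rule (R6) gives a deficient vertex within distance $3\cdot4+5=17$ of a cell of the cube. ∎

Let $x\in\mathbb R^{V(G)}$ and put
$$
\mathcal E=\sum_{uv\in E(\Gamma)}(x_u-x_v)^2+\sum_{v\text{ deficient}}x_v^2 .
$$
If $z$ is heavy and $z'$ is its deleted leaf, then $2x_zx_{z'}\le\lambda x_{z'}^2+x_z^2/\lambda$. Therefore
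$$
\lambda\|x\|^2-x^TA_Gx\ \ge\ \mathcal E-\frac1\lambda\sum_{z\text{ heavy}}x_z^2. \tag{3}
$$
We show that $\sum_{z\text{ heavy}}x_z^2\le C\mathcal E$, where $C$ depends on neither $\lambda$ nor the input.

By (R6) and (R1), the heavy vertices outside origins have disjoint paths of length at most $4$ to deficient vertices. By Cauchy–Schwarz they contribute at most $5\mathcal E$.

Each cell contains at most one heavy vertex. Choose a representative in each cell $c$, taking the heavy vertex if there is one, and let $y_c$ be the value of $x$ there. If $c\to_ic'$, the two representatives are joined inside $c\cup c'$ by a path of length at most $7$. Each edge lies on at most six of these paths, so
$$
\sum_i\sum_{c\to_ic'}(y_c-y_{c'})^2\le42\,\mathcal E. \tag{4}
$$

Let $z$ be a heavy vertex in an origin $o$. Lemma 6 gives a cell $c_z$ in the largest cube at $o$, and a deficient vertex $v_z$ within distance $17$ of $c_z$. We have
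$$
x_z^2\le3\big[(y_o-y_{c_z})^2+(y_{c_z}-x_{v_z})^2+x_{v_z}^2\big].
$$
The cubes are disjoint. So by Lemma 5 and (4), the first terms in the bracket sum to at most $42C_0\mathcal E$.

Join the representative of $c_z$ to $v_z$ by a path of length at most $20$ that stays within distance $17$ of $c_z$. The cells $c_z$ are distinct, so by (R2) each vertex lies on at most $35^3$ of these paths. Thus the second and third terms together sum to at most $20\cdot35^3\mathcal E$.

This proves the bound with $C=5+3(42C_0+20\cdot35^3)$. Put $\lambda_0=\max\{2L+20,C\}$. For $\lambda\ge\lambda_0$, the right side of (3) is nonnegative for every $x$, so $\rho(G)\le\lambda$. This proves Theorem 3. ∎

### 3.5 Proof of Corollary 4

For each $F\in\mathcal F$, forbid the multigraph on $V(F)$ with multiplicity $\lambda+1$ on the edges of $F$ and multiplicity $1$ on all other pairs. The complete multigraph of multiplicity $\lambda$ is allowed, so the density is at least $\lambda$.

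Suppose $G$ is $\mathcal F$-free. Give its edges multiplicity $\lambda+1$ and its non-edges multiplicity $\lambda$. Blow up the vertices into edgeless classes with proportions $x$. A forbidden multigraph would use each class at most once, so none occurs. The limiting density is
$$
\lambda+x^TA_Gx-\lambda\|x\|^2. \tag{5}
$$
If $\rho(G)>\lambda$, this exceeds $\lambda$ when $x$ is a Perron vector.

Conversely, let $A$ be the multiplicity matrix of an allowed multigraph with $n$ vertices and $e$ edges. Choose a probability vector $x$ maximizing $x^TAx$, with minimal support. Every pair in the support has positive multiplicity, since otherwise all the weight of one vertex could be moved to the other without loss.

So the pairs of multiplicity $\lambda+1$ in the support form an $\mathcal F$-free graph $G$. Moreover $2e/n^2\le x^TAx$, which is at most (5). Hence the density exceeds $\lambda$ exactly when $U$ halts. ∎

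## 4. Reduction to one forbidden induced subgraph

We now prove Theorem 1. Let $\mathcal F$ be given by Theorem 3, and put $D=\lambda+1$ and $p=1/(D+1)$. Every $\mathcal F$-free graph is triangle-free and has maximum degree at most $D$.

### 4.1 CRGs and the spectral radius

Let $B(G)$ be the CRG on $V(G)$ with all vertices black, the edges of $G$ grey, and all other edges white. Let $K(j,G)$ be obtained from $B(G)$ by adding $j$ white vertices, all of whose edges are grey. By (F2), only these CRGs matter at $p$.

Put $\nu(G)=p/g_{B(G)}(p)$, with $\nu(G)=0$ if $G$ has no vertices. By (F3) and the definition of $g$,
$$
\frac p{g_{K(j,G)}(p)}=j+\nu(G),\qquad \frac1{\nu(G)}=\min_x\big(1+\lambda\|x\|^2-x^TA_Gx\big),
$$
where $x$ ranges over probability vectors. Consequently
$$
\nu(G)>1\iff\rho(G)>\lambda,\qquad \nu(G)\le\omega(G),\qquad \nu(G)\le|V(G)|/D. \tag{6}
$$
The first statement follows from the Perron–Frobenius theorem. The second follows from the Motzkin–Straus inequality $x^TA_Gx\le1-1/\omega(G)$ [16]. The third follows from $1-x^TA_Gx\ge\|x\|^2\ge1/|V(G)|$.

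We shall use the following observation.

$(*)$ *If $G$ has maximum degree at most $D$, then a graph that embeds in $B(G)$ has no induced $K_{1,D+2}$.*

Indeed, the leaves would need distinct images in one closed neighbourhood of $G$.

### 4.2 Gadgets

Fix a bipartite graph with sides of size $11$ in which any two $5$-sets on opposite sides span both an edge and a non-edge. A random bipartite graph has this property with positive probability, since $2\binom{11}5^22^{-25}<1$.

For $F\in\mathcal F$, form $X_F$ by replacing each vertex by an $11$-clique and each edge by this bipartite graph. Non-edges of $F$ give no edges. Also put $X_0=K_{1,D+2}$.

**Lemma 7.** If $G$ contains $F$, then $X_F\mapsto B(G)$. If $G$ is $\mathcal F$-free, then $X_F-I\not\mapsto B(G)$ for every independent set $I$.

*Proof.* For the first statement, map each clique to the corresponding vertex of a copy of $F$.

For the second, suppose there is an embedding. The clique of each $v\in V(F)$ retains at least ten vertices, and its image is a clique of the triangle-free graph $G$. So five of these vertices have a common image $\psi(v)$. Any two of these $5$-sets span a non-edge, so $\psi$ is injective. If $uv\in E(F)$, they also span an edge, so $\psi(u)\psi(v)\in E(G)$. Thus $G$ contains $F$, a contradiction. ∎

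Choose $k\ge2D+6$ at least as large as the order of $X_0$ and of every $X_F$. For each of these graphs $X$, define $Y(X)$ by adding to $X$ a grid of points with $k-2$ rows and $k$ columns, with the following adjacencies.

- Two grid points are adjacent exactly when they differ in both row and column.
- The vertices of $X$ are assigned distinct columns. Each is adjacent exactly to the grid points outside its own column.

Thus $Y(X)$ can be partitioned into $k$ independent sets, using the columns. It can also be partitioned into $V(X)$ and $k-2$ independent sets, using the rows.

**Lemma 8.** Let $G$ have maximum degree at most $D$. Suppose $Y(X)$ is partitioned into $t$ independent sets and a set $S$ whose induced subgraph embeds in $B(G)$.

1. If $t\le k-2$, then $V(X)\subseteq S$.
2. If $t=k-1$ and $S$ contains no independent set of size $D+2$, then $V(X)\setminus S$ is independent.

*Proof.* Call one of the $t$ sets *horizontal* if it contains two points of a row. Such a set lies entirely in that row. Each of the other sets meets at most one column. Let $u$ be the number of non-horizontal sets.

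Let $a$ be the number of rows containing no horizontal set, and $b$ the number of columns meeting no non-horizontal set. The corresponding $a\times b$ subgrid lies in $S$, and
$$
u\le t-(k-2)+a,\qquad b\ge k-u.
$$

(1) Here $u\le a$ and $b\ge k-a\ge2$. Suppose $a\ge2$. A point of the subgrid is adjacent to $b-1$ points of another row and to $a-1$ points of another column. Since $\max(a,b)-1\ge k/2-1\ge D+2$, this contradicts $(*)$.

Suppose $a=1$. Then $u\le1$, so some vertex of $X$ lies in $S$, because $X$ has an edge. That vertex is adjacent to at least $k-2$ points of the one-row subgrid, again contradicting $(*)$. Hence $a=u=0$, and $V(X)\subseteq S$.

(2) Here $u\le a+1$ and $b\ge k-1-a\ge1$. If $a\ge1$, the subgrid contains an independent set of size $\max(a,b)\ge(k-1)/2\ge D+2$. So $a=0$ and $u\le1$, as required. ∎

### 4.3 The graph $H$

Let $c$ be the largest clique cover number among $Y(X_0)$ and the graphs $Y(X_F)$. Let $H_1$ be the complete join of the following *factors*:

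- one copy of $Y(X_0)$;
- one copy of $Y(X_F)$ for each $F\in\mathcal F\setminus\{K_3\}$;
- $c$ copies of $Y(X_{K_3})$.

Let $m$ be the number of factors, and put $q=mk-1\ge c$. Cliques from different factors can be merged, so $H_1$ has clique cover number $c$. Define
$$
H=H_1\text{ together with }Dq+1-c\text{ isolated vertices}.
$$
This graph is computable from $\mathcal F$.

**Lemma 9.** If $G$ is $\mathcal F$-free, then $H_1\not\mapsto K(q-1,G)$.

*Proof.* Suppose there is an embedding. Each of the $mk-2$ white vertices is used by at most one factor. Neither $X_0$ nor any $X_F$ embeds in $B(G)$, by $(*)$ and Lemma 7. So by Lemma 8(1), each factor uses at least $k-1$ white vertices. Hence at least two factors use exactly $k-1$.

Let $S$ and $S'$ be the parts of two such factors that are mapped to $B(G)$. Both are nonempty, since otherwise Lemma 8(2) would make the corresponding $X$ edgeless. They are completely joined to each other, so by $(*)$ neither contains an independent set of size $D+2$.

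At least one of the two factors has the form $Y(X_F)$. For that factor, Lemma 8(2) contradicts Lemma 7. ∎

The columns give $\chi(H_1)\le q+1$. A $q$-colouring would embed $H_1$ in $K(q-1,G)$ for a large edgeless $G$, contrary to Lemma 9. Hence
$$
\chi(H)=q+1,\qquad \chi(\overline H)=Dq+1.
$$
So $T_H$ has its unique maximum at $p$, and $T_H(p)=p/q=1/(\chi+\bar\chi-2)$.

**Lemma 10.** If $j+\nu(G)>q$ and $H\not\mapsto K(j,G)$, then $G$ is $\mathcal F$-free and $\rho(G)>\lambda$.

*Proof.* Suppose first that $j=0$. By (6), $\omega(G)>q\ge c$ and $|V(G)|\ge Dq+1$. Map $H_1$ to a $c$-clique of $G$, and map the isolated vertices to distinct other vertices. This embeds $H$, a contradiction.

So $j\ge1$. The isolated vertices can then be sent to any white vertex, and therefore $H_1\not\mapsto K(j,G)$. We exclude every value of $j$ except $q-1$.

*Case $j\ge q+1$.* The white vertices alone accommodate $H_1$.

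*Case $j=q$.* Here $G$ has a vertex. Send the centre of the star $X_0$ to it. The leaves of $X_0$ and the rows of $Y(X_0)$ use $k-1$ white vertices, and each other factor uses $k$. This embeds $H_1$.

*Case $1\le j\le q-2$.* By (6), $\omega(G)>q-j\ge2$. If $\omega(G)\ge c$, then $H_1$ embeds using its clique cover. Otherwise $q-j<c$, so $j\ge mk-c$. Map all $c$ copies of $X_{K_3}$ to one triangle of $G$. The rest of $H_1$ needs only $mk-2c$ white vertices, so again $H_1$ embeds.

Therefore $j=q-1$. Then $\nu(G)>1$, and so $\rho(G)>\lambda$. If $G$ contained some $F\in\mathcal F$, we could map one copy of $X_F$ to $B(G)$ and the rest of $H_1$ to the $mk-2$ white vertices. So $G$ is $\mathcal F$-free. ∎

**Proof of Theorem 1.** By (F1), (F2), (6) and Lemmas 9 and 10, we have $\operatorname{ed}_H(p)<p/q$ exactly when some $\mathcal F$-free graph has spectral radius greater than $\lambda$. By Theorem 3, this happens exactly when $U$ halts.

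If $U$ halts, then $\operatorname{ed}_H<p/q$ at $p$, and by (1) also at every other point. By continuity, $d^*(H)<p/q$.

If $U$ does not halt, then $\operatorname{ed}_H(p)=T_H(p)$. The function $T_H$ is linear on $[0,p]$ and on $[p,1]$, and vanishes at $0$ and $1$. Since $\operatorname{ed}_H$ is nonnegative and concave, $\operatorname{ed}_H\ge T_H$. With (1), this gives equality. ∎

## 5. Proof of Theorem 2

Fix $\theta\in(0,1)$ and $\varepsilon\in(0,1/3)$. Put
$$
a=-\log(1-\theta),\qquad b=-\log\theta,\qquad B=\max(a,b).
$$
Implicit constants may depend on $\theta$ and $\varepsilon$, and $n$ is large.

We avoid any classification of CRGs by proving a universality statement for $G(n,\theta)$.

A *pattern* is a graph $P$ on $[n]$ whose edges are coloured white or black. White edges have *cost* $a$ and black edges have cost $b$. The *load* of a vertex is the total cost of its edges. A pattern is *light* if every load is at most $2(1-\varepsilon)\log n$. A light pattern has maximum degree at most $\Delta=\lceil2\log n/\min(a,b)\rceil$.

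Let $H$ be a graph on $[n]$ and $\sigma$ a permutation of $[n]$. An *error* of $\sigma$ is a white edge of $P$ sent to an edge of $H$, or a black edge of $P$ sent to a non-edge of $H$.

**Proposition 11.** With probability tending to $1$, the graph $H\sim G(n,\theta)$ has the following property: for every light pattern, some permutation makes at most $n^{5/6}$ errors.

The proof combines a second moment estimate for spanning subgraphs, in the spirit of Riordan [17], with Frieze's idea [7] of amplifying a weak second moment bound by concentration.

*Proof.* Fix a light pattern $P$ and put $\Lambda=\log^5n$. For permutations $\sigma,\tau$, let $O(\sigma,\tau)$ be the set of edges $e$ of $P$ such that $\sigma(e)$ is an edge of $\tau(P)$, ignoring colours.

**Step 1: overlaps.** We claim that, for independent uniform permutations $\sigma$ and $\tau$,
$$
\mathbb E_{\sigma,\tau}\exp\big((1+\varepsilon)\operatorname{cost}O(\sigma,\tau)\big)\le e^\Lambda. \tag{7}
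$$

A *piece of size* $s\ge2$ is an injection $f$ from an $s$-set $S\subseteq[n]$ to $[n]$ such that the edges of $P[S]$ that $f$ sends to edges of $P$ form a connected graph on $S$. A piece is specified by a rooted plane tree on $s$ vertices together with two homomorphisms from that tree to $P$. So there are at most $n^2(4\Delta^2)^s$ pieces of size $s$.

The permutation $\gamma=\tau^{-1}\sigma$ is uniform. Its restrictions to the nontrivial components of $O(\sigma,\tau)$ are pieces with disjoint domains. A component with $s$ vertices has cost at most $\min\{Bs^2/2,\ (1-\varepsilon)s\log n\}$. So its factor in the exponential in (7) is at most
$$
h_s=\min\{e^{Bs^2},\ n^{(1-\varepsilon^2)s}\}.
$$

Given pieces with disjoint domains and total size $t$, the probability that $\gamma$ extends them all is at most $(n-t)!/n!\le(e/n)^t$. Summing over all families of pieces, the left side of (7) is at most
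$$
\prod_{\text{pieces }f}\Big(1+(e/n)^{|f|}h_{|f|}\Big)\le\exp\Big(\sum_{s=2}^n n^2\big(4e\Delta^2/n\big)^sh_s\Big).
$$
Each term with $s\le6/\varepsilon^2$ is $O(n^{2-s}\Delta^{2s})=O(\log^4n)$. Each other term is at most $n^{2-\varepsilon^2s/2}\le1/n$. This proves (7).

**Step 2: graphs with well-spread copies.** Let $I_\sigma(H)$ be the indicator that $\sigma$ makes no error, and let $\pi=\mathbb E_HI_\sigma=e^{-\operatorname{cost}P}$. Define two functions of $H$:
$$
Z=\pi^{-1}\,\mathbb E_\sigma I_\sigma,\qquad V=\pi^{-2}\,\mathbb E_{\sigma,\tau}\big[I_\sigma I_\tau\, e^{\varepsilon\operatorname{cost}O(\sigma,\tau)}\big].
$$
Then $\mathbb E_HZ=1$ and $V\ge Z^2$. Also $\mathbb E_H[I_\sigma I_\tau]\le\pi^2e^{\operatorname{cost}O(\sigma,\tau)}$: equality holds if the two sets of requirements are compatible, and otherwise the left side is $0$. So (7) gives $\mathbb E_HV\le e^\Lambda$.

Let $\mathcal A$ be the set of graphs with $Z\ge1/4$ and $V\le2e^\Lambda Z$. The events $Z<1/4$ and $V>2e^\Lambda Z$ contribute at most $1/4$ and $1/2$ to $\mathbb E_HZ$. Thus $\mathbb E_H[Z\mathbf 1_{\mathcal A}]\ge1/4$. On $\mathcal A$ we have $Z\le V/Z\le2e^\Lambda$, and so
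$$
\Pr(\mathcal A)\ge e^{-\Lambda}/8. \tag{8}
$$

Fix $H'\in\mathcal A$. Choose $\sigma,\tau$ independently and uniformly among the permutations that make no error in $H'$. Then
$$
\mathbb E\, e^{\varepsilon\operatorname{cost}O(\sigma,\tau)}=V/Z^2\le8e^\Lambda.
$$
For a pair $e\in\binom{[n]}2$, let $m_e$ be the probability that $e$ is an edge of $\sigma(P)$. Jensen's inequality gives
$$
\sum_em_e^2=\mathbb E\,|O(\sigma,\tau)|=O(\Lambda).
$$

Suppose $H$ differs from $H'$ on a set $R$ of at most $n^{8/5}$ pairs. By Cauchy–Schwarz, the expected number of errors of $\sigma$ in $H$ is at most
$$
\sum_{e\in R}m_e\le O\big(\sqrt{|R|\Lambda}\big)\le n^{5/6}.
$$
So some permutation makes at most $n^{5/6}$ errors in $H$.

**Step 3: concentration.** Let $d(H)$ be the Hamming distance from $H$ to $\mathcal A$. This is a $1$-Lipschitz function of $N=\binom n2$ independent variables. By the bounded differences inequality [15], each one-sided deviation of size $t$ from its mean has probability at most $e^{-2t^2/N}$.

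Applied to the lower tail, this and (8) give $\mathbb E\,d=O(n\sqrt\Lambda)$. Applied to the upper tail, it then gives
$$
\Pr\big(d>n^{8/5}\big)\le\exp(-n^{6/5}).
$$
There are at most $(2n+1)^{n\Delta}=\exp(O(n\log^2n))$ light patterns. A union bound completes the proof. ∎

Put $p^*=a/(a+b)$.

**Lemma 12.** Let $n$ be large and let $H$ have the property in Proposition 11. Then $H\mapsto K$ for every CRG $K$ such that
$$
\eta:=(a+b)\,g_K(p^*)\le2(1-3\varepsilon)\frac{\log n}n .
$$

*Proof.* The matrix $M=(a+b)M_K(p^*)$ has entries $a$, $b$ and $0$ for white, black and grey. Take an optimal probability vector $x$ and delete the vertices of weight zero. By Lagrange multipliers, $(Mx)_v=\eta$ for every remaining vertex $v$.

Let $N[v]$ consist of $v$ and all vertices joined to it by a non-grey edge. Its weight is at most $\eta/\min(a,b)=O(\log n/n)$.

Put $t=\lceil n^{5/6}\rceil$. Any $t$ sets $N[v]$ have total weight $o(1)$. So we can greedily choose $u_1,\dots,u_t$ with $u_i\notin\bigcup_{j<i}N[u_j]$. These vertices are joined by grey edges to each other and to every vertex of $V'=V(K)\setminus\bigcup_iN[u_i]$. Let $x'$ be $x$ conditioned on $V'$. Then $(Mx')_v\le(1+o(1))\eta$ for all $v$.

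Sample $n'=\lceil(1+\varepsilon)n\rceil$ vertices $v_1,\dots,v_{n'}$ independently from $x'$. Define a pattern on $[n']$ by giving $ij$ the colour of the edge $v_iv_j$, or the colour of the vertex if $v_i=v_j$. Grey pairs are omitted.

Given $v_i$, the load of $i$ is a sum of independent variables in $[0,B]$. Its mean is at most
$$
(1+\varepsilon)n\,(1+o(1))\eta\le2(1-2\varepsilon)\log n,
$$
and so its variance is at most $2B\log n$. By Chebyshev's inequality, the load exceeds $2(1-\varepsilon)\log n$ with probability $O(1/\log n)$. Hence in some outcome at least $n$ indices have load at most this bound. Keep $n$ of them and relabel them as $[n]$. They induce a light pattern.

Take a permutation $\sigma$ that makes at most $t$ errors for this pattern in $H$. Choose one endpoint of each error, and call the resulting set $J$. Map the vertices $\sigma(i)$ with $i\in J$ to distinct vertices among $u_1,\dots,u_t$. Map every other vertex $\sigma(i)$ to $v_i$.

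Pairs meeting $\sigma(J)$ go to grey edges. Every other pair satisfies its colour requirement, because it is not an error. So $H\mapsto K$. All estimates above are uniform in $K$. ∎

**Proof of Theorem 2.** By (F1), Proposition 11 and Lemma 12, with probability tending to $1$,
$$
\operatorname{ed}_H(p^*)\ge(1-3\varepsilon)\frac{2\log n}{(a+b)n}.
$$
Concavity and nonnegativity then give, for all $p\in[0,1]$,
$$
\operatorname{ed}_H(p)\ge\operatorname{ed}_H(p^*)\min\Big\{\frac p{p^*},\frac{1-p}{1-p^*}\Big\}\ge(1-3\varepsilon)\frac{2\log n}n\min\Big\{\frac pa,\frac{1-p}b\Big\}.
$$

For the upper bound, the usual first moment estimate gives $\alpha(H)\le(2+o(1))(\log n)/a$ and $\omega(H)\le(2+o(1))(\log n)/b$ with probability tending to $1$. Since $\chi\ge n/\alpha(H)$ and $\bar\chi\ge n/\omega(H)$, inequality (1) yields
$$
\operatorname{ed}_H(p)\le T_H(p)\le(1+o(1))\frac{2\log n}n\min\Big\{\frac pa,\frac{1-p}b\Big\}.
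$$
As $\varepsilon$ was arbitrary, (2) follows. ∎

## References

1. N. Alon and U. Stav, What is the furthest graph from a hereditary property?, *Random Structures Algorithms* 33 (2008).
2. N. Alon and U. Stav, The maximum edit distance from hereditary graph properties, *J. Combin. Theory Ser. B* 98 (2008).
3. M. Axenovich, A. Kézdy and R. Martin, On the editing distance of graphs, *J. Graph Theory* 58 (2008).
4. J. Balogh and R. Martin, Edit distance and its computation, *Electron. J. Combin.* 15 (2008), R20.
5. W. G. Brown, P. Erdős and M. Simonovits, Algorithmic solution of extremal digraph problems, *Trans. Amer. Math. Soc.* 292 (1985), 421–449.
6. C. Cox, R. R. Martin and D. McGinnis, Accumulation points of the edit distance function, arXiv:2107.06706.
7. A. M. Frieze, On the independence number of random graphs, *Discrete Math.* 81 (1990).
8. S. Kitaev and R. R. Martin, The edit distance of word-representable and comparability graphs, arXiv:2605.18308.
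9. H. Li and X. Liu, Turing universality, computability, and incompleteness in hypergraph Turán theory, arXiv:2609.04295.
10. E. Marchant and A. Thomason, Extremal graphs and multigraphs with two weighted colours, in *Fete of Combinatorics and Computer Science*, Springer, 2010.
11. R. R. Martin, On the computation of edit distance functions, arXiv:1012.3716.
12. R. R. Martin, The edit distance function and symmetrization, *Electron. J. Combin.* 20(3) (2013), P26.
13. R. R. Martin, The edit distance in graphs: methods, results, and generalizations, in *Recent Trends in Combinatorics*, Springer, 2016.
14. R. R. Martin and A. W. N. Riasanovsky, On the edit distance function of the random graph, arXiv:2007.08409.
15. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics*, Cambridge University Press, 1989.
16. T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Turán, *Canad. J. Math.* 17 (1965).
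17. O. Riordan, Spanning subgraphs of random graphs, *Combin. Probab. Comput.* 9 (2000).
18. A. Sidorenko, Boundedness of optimal matrices in extremal multigraph and digraph problems, *Combinatorica* 13 (1993), 109–120.
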